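\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\wh}{\widehat}
\nc{\BA}{\mathbb{A}}
\nc{\BN}{\mathbb{N}}
\nc{\BQ}{\mathbb{Q}}
\nc{\BZ}{\mathbb{Z}}
\nc{\hG}{\wh{\mathbb{G}}_a}
\nc{\CO}{\mathcal{O}}
\nc{\CY}{\mathcal{Y}}
\nc{\CZ}{\mathcal{Z}}
\nc{\CF}{\mathcal{F}}
\nc{\CG}{\mathcal{G}}
\nc{\CK}{\mathcal{K}}
\nc{\CP}{\mathcal{P}}
\nc{\CT}{\mathcal{T}}
\nc{\cD}{\mathcal{D}}
\nc{\bA}{\mathbf{A}}
\nc{\bC}{\mathbf{C}}
\nc{\bE}{\mathbf{E}}
\nc{\bN}{\mathbf{N}}
\nc{\fm}{\mathfrak{m}}
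\nc{\dr}{{\on{dR}}}
\nc{\QCoh}{\on{QCoh}}
\nc{\Coh}{\on{Coh}}
\nc{\IndCoh}{\on{IndCoh}}
\nc{\Ind}{\on{Ind}}
\nc{\Crys}{\on{Crys}}
\nc{\Dmod}{\on{D-mod}}
\nc{\Spec}{\on{Spec}}
\nc{\Vect}{\on{Vect}}
\nc{\Maps}{\on{Maps}}
\nc{\CMaps}{{\mathcal Maps}}
\nc{\Null}{\on{Null}}
\nc{\Kos}{\on{Kos}}
\nc{\ind}{\mathbf{ind}}
\nc{\cl}{{}^{cl}}
\nc{\qqart}{[\![t]\!]}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Crystals and D-modules beyond finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that left and right crystals agree on an arbitrary prestack over a regular ring, with ind-coherent sheaves extended by continuity from finitely presented DG schemes. On a countably presented placid scheme in characteristic zero, we identify crystals with the left completion of the category of D-modules. Without placidity this identification is false, and for one explicit scheme it is independent of ZFC.
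\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{The finite type hypothesis}

\sssec{}
The de Rham prestack of a prestack $\CY$ is the functor $\CY_\dr(R)=\CY(H^0(R)_{red})$. Quasi-coherent sheaves on $\CY_\dr$ are called left crystals, and ind-coherent sheaves on it are called right crystals.

Suppose that $\CY$ is locally almost of finite type over a field of characteristic zero. Gaitsgory and Rozenblyum prove that the functor
$$\Upsilon:\QCoh(\CY_\dr)\to \IndCoh(\CY_\dr)$$
of tensoring with the dualizing complex is an equivalence \cite[Proposition 2.4.4]{GR1}. For a scheme of finite type they identify both sides with D-modules \cite[Sect. 5.5]{GR1}. Jiang \cite{Ji} has since obtained a left-right equivalence, and a comparison of D-modules with crystals, for separated schemes of finite type and finite Tor-amplitude over a Noetherian base.

\sssec{}
All three categories have counterparts in infinite type. Left crystals need no change. Ind-coherent sheaves are treated in \cite{Ra2} and \cite[Appendix A]{GLC}. D-modules are defined by Noetherian approximation in \cite{KV} and \cite{Ra1}. We know of no earlier comparison of these categories in infinite type, and such a comparison is the subject of this paper.

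\ssec{Left and right crystals}

\sssec{}
One extends $\IndCoh$ by writing an affine DG scheme as a limit of smaller ones and taking the colimit of their categories under $!$-pullback. This can be done in two ways (see Sect.~\ref{sss:ext}).

Approximating arbitrary affine DG schemes by finitely presented ones gives a functor that we denote by $\IndCoh^c$. Approximating $n$-coconnective affine DG schemes by $n$-coconnective ones of finite type gives the functor $\IndCoh^!$ of \cite{Ra2,GLC}, which is the usual one on prestacks locally almost of finite type.

Say that $\CY$ is \emph{locally of countable type} if its restriction to classical rings commutes with $\aleph_1$-filtered colimits. This class contains the prestacks locally almost of finite type, and is closed under colimits and countable limits. In particular, it contains the arc and loop spaces of all affine schemes of finite type.

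\begin{thmA}
Let $k$ be a regular Noetherian ring, for example any field or $\BZ$, and let $\CY$ be any prestack over $k$.

\smallskip
\noindent{\em(a)} The functor $\Upsilon:\QCoh(\CY_\dr)\to \IndCoh^c(\CY_\dr)$ is an equivalence.

\smallskip
\noindent{\em(b)} If $\CY$ is locally of countable type, then $\CY_\dr$ is classical, and the functor $\Upsilon:\QCoh(\CY_\dr)\to \IndCoh^!(\CY_\dr)$ is also an equivalence.
\end{thmA}

The proof in \cite{GR1} identifies sheaves on a formal completion with sheaves supported on a closed subset. This requires the subset to be cut out by finitely many equations. We use instead a statement that is uniform in the number of equations: raising the exponent of each equation by one already forces $!$-pullback to take values in quasi-coherent sheaves.

\ssec{Crystals and D-modules}

\sssec{}
Now let $k$ be a field of characteristic zero, and write $\Crys(X)=\QCoh(X_\dr)$. For a quasi-compact quasi-separated scheme $X$ put
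$$\Dmod(X):=\colim_{X\to X'}\Crys(X'),$$
where $X'$ runs over schemes of finite type. This is the category $D^!(X)$ of \cite{Ra1}. Pullback gives a functor $\Phi_X$, which extends to the left completion (Sect.~\ref{sss:Phi}):
$$\Phi_X:\Dmod(X)\to \Crys(X),\qquad \wh\Phi_X:\wh{\Dmod}(X)\to \Crys(X).$$

In this paper a \emph{placid} scheme is the limit of a sequence $\cdots\to X_1\to X_0$ of smooth affine surjections between schemes of finite type. The $X_n$ may be singular.

\begin{thmB}
Let $X=\lim X_n$ be placid.

\smallskip
\noindent{\em(a)} The functor $\wh\Phi_X$ is an equivalence.

\smallskip
\noindent{\em(b)} The functor $\Phi_X$ is an equivalence if and only if $\sup_n\dim X_n<\infty$.
\end{thmB}

\sssec{}
In view of Theorem A, one would like Theorem B(a) to hold for all $X$. It does not. For a profinite set $S$ with a point $s$, consider the reduced affine scheme
$$X_S:=(\BA^1\times\{s\})\cup(\{0\}\times S)\subset \BA^1\times S.$$
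It is a limit of smooth schemes of dimension one. We will see that $\Dmod(X_S)$ is left-complete, so that $\wh\Phi_{X_S}=\Phi_{X_S}$.

For a vector space $V$, let $\bA[V]$ be the inverse system $f\mapsto \bigoplus_{j\in\BN}V^{f(j)}$, indexed by functions $f:\BN\to\BN$, with the projections as transition maps.

\begin{thmC}\hfill

\smallskip
\noindent{\em(a)} If $S=\beta\BN$ is the Stone--\v{C}ech compactification and $s\notin\BN$, then $\Phi_{X_S}$ is not full.

\smallskip
\noindent{\em(b)} If $S=\BN\cup\{\infty\}$ and $s=\infty$, then $\Phi_{X_S}$ is an equivalence if and only if $\lim^q\bA[V]=0$ for all $q>0$ and all $k$-vector spaces $V$. This fails under the Continuum Hypothesis, and holds after adding $\beth_\omega$ Cohen reals. Hence it is independent of ZFC.
\end{thmC}

The system $\bA$ is due to Marde\v{s}i\'c and Prasolov \cite{MP}, and the vanishing statement that we use is Bannister's \cite{Ba}. Clausen and Scholze found the same limits in condensed mathematics; see \cite{BL}.

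\sssec{}
We do not know whether countability can be dropped from the second assertion of Theorem A(b), or whether Theorem B holds for all placid presentations with an uncountable index set. Many schemes that are not of countable type are covered by Proposition~\ref{p:closed}.

\ssec{Contents}
Section 1 presents $\CY_\dr$ by Koszul algebras. Sections 2, 3 and 4 prove Theorems A, B and C, respectively.

\ssec{Conventions and notation}
We mostly follow \cite{GR1}. Outside characteristic zero, a connective DG algebra means a simplicial commutative $k$-algebra. Gradings are cohomological and tensor products are derived. Prestacks are small colimits of affine DG schemes, and a prestack is classical if it is a colimit of classical affine schemes. Colimits of DG categories are taken with respect to continuous functors.

In Sections 1 and 2, $k$ is a regular Noetherian ring. In Sections 3 and 4, it is a field of characteristic zero.

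\section{The de Rham prestack}

In this section we build $\CY_\dr$ from formal completions of affine spaces, and describe these completions explicitly.

\ssec{Koszul presentations}

\sssec{}\label{sss:Koszul}
Let $I$ and $J$ be sets. Put $P=k[x_i,\,i\in I]$ and $\BA^I=\Spec(P)$, and let $X\subset\BA^I$ be defined by elements $F_j$, $j\in J$. The formal completion
$$Y=(\BA^I)^\wedge_X:=\BA^I\underset{\BA^I_\dr}\times X_\dr$$
classifies maps $P\to R$ under which each $F_j$ becomes nilpotent in $H^0(R)$.

For a function $f:J\to \BN_{>0}$ put
$$K_f:=P\underset{k[y_j]}\otimes k[y_j]/(y_j^{f(j)},\,j\in J),\qquad Y_f:=\Spec(K_f),$$
where $y_j\mapsto F_j$. Thus $K_f$ is obtained from $P$ by freely adjoining null-homotopies $\eta_j$ of the elements $F_j^{f(j)}$. For $g\geq f$, the map $K_g\to K_f$ sends $\eta_j$ to $F_j^{g(j)-f(j)}\eta_j$.

The following is standard for finite $J$; see \cite[Sect. 6]{GR2}.

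\begin{lem}\label{l:Koszul}
The map $\colim_f Y_f\to Y$ is an isomorphism.
\end{lem}

\begin{proof}
Write $\Null_R(a)$ for the space of null-homotopies of an element $a$ of $R$. Filtered colimits of spaces distribute over products. Hence the fiber of $\colim_f Y_f$ over a point $P\to R$ is
$$\colim_f\prod_j\Null_R(F_j^{f(j)})\simeq\prod_j\colim_m\Null_R(F_j^m)\simeq\prod_j\Null_{R[F_j^{-1}]}(1).$$
The $j$-th factor is contractible if $F_j$ is nilpotent in $H^0(R)$, and empty otherwise.
\end{proof}

\begin{lem}\label{l:reduction}
Every $\CY_\dr$ is an iterated colimit of prestacks of the form $(\BA^I)^\wedge_X$. If $\CY$ is locally of countable type, only countable $I$ and $J$ are needed.
\end{lem}

\begin{proof}
The functor $\dr$ commutes with colimits and depends only on the underlying classical prestack. So we may assume that $\CY=X$ is a classical affine scheme, with countably generated coordinate ring in the second case. Embed $X$ in $\BA^I$. The map $Y\to X_\dr$ is surjective on $\pi_0$ of $R$-points, so $X_\dr$ is the geometric realization of its \v{C}ech nerve. The terms of the nerve are the completions of the powers of $\BA^I$ along the diagonal copy of $X$.
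\end{proof}

\ssec{The countable case}

\sssec{}
Assume that $I$ is countable and $J=\BN_{>0}$. Exhaust $P$ by an increasing sequence of subrings $P_n$, each generated by finitely many of the $x_i$, such that $F_1,\dots,F_n\in P_n$. Let $Y_{f,n}=\Spec(K_{f,n})$ be defined as above from $P_n$ and $F_1,\dots,F_n$. Then $Y_f=\lim_n Y_{f,n}$.

\begin{prop}\label{p:classical}
For every $f$ there exist $g\geq f$ and maps $Y_{f,n}\to \cl Y_{g,n}$ over $\Spec(P_n)$ that are compatible as $n$ varies.
\end{prop}

\begin{proof}
We first recall a standard fact. Let $B$ be a Noetherian ring, $F\in B$ and $a\geq 1$. Choose $c$ such that $F^c$ kills the ideal $T$ of $F$-power torsion. The map of Koszul algebras $\Kos(B;F^{a+c})\to\Kos(B;F^a)$ kills the DG ideal $T\eta$, and the quotient by this ideal is quasi-isomorphic to $B/F^{a+c}$. We obtain a map of $B$-algebras
$$B/F^{a+c}\to \Kos(B;F^a).$$
This is valid in any characteristic, since commutative DG algebras in degrees $-1,0$ functorially give simplicial commutative rings.

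Suppose that $g(1),\dots,g(n)$ and a map $H^0(K_{g,n})\to K_{f,n}$ have been chosen. Apply the above to $B=H^0(K_{g,n})\otimes_{P_n}P_{n+1}$, $F=F_{n+1}$ and $a=f(n+1)$, and put $g(n+1)=a+c$. The composition
$$H^0(K_{g,n+1})=B/F^{a+c}\to\Kos(B;F^a)\to K_{f,n+1}$$
extends the given map.
\end{proof}

\begin{cor}\label{c:classical}
For countable $I$ and $J$, we have $Y\simeq\colim_f \cl Y_f$.
\end{cor}

\begin{proof}
Fix an $R$-point of $Y$, and let $M_f$ and $N_f$ be the spaces of its lifts to $\cl Y_f$ and to $Y_f$. By the proposition, for each $f$ there is a map $N_f\to M_g$ with $g\geq f$. The composition $M_f\to N_f\to M_g$ is the transition map, because a $P$-algebra map between classical quotients of $P$ is unique.

The space $\colim N_f$ is contractible. Hence $\colim M_f$ is non-empty, and any map from a finite complex to $M_f$ becomes null-homotopic in some $M_g$.
\end{proof}

\section{Left and right crystals}

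In this section we define the two extensions of $\IndCoh$ and prove Theorem A.

\ssec{Ind-coherent sheaves}

\sssec{}
For a Noetherian affine DG scheme $S$, put $\IndCoh_*(S)=\Ind(\Coh(S))$. This is covariant in $S$, and comes with a natural transformation $\Psi_S:\IndCoh_*(S)\to\QCoh(S)$. The functor $\Psi_S$ is an equivalence on objects that are bounded below. See \cite[Sects. 1 and 3]{Ga}; these constructions do not depend on the characteristic. Put $\CK(S):=\ker(\Psi_S)$.

For $S$ almost of finite type over $k$, we let $\IndCoh(S)$ be the dual category, that of continuous functors $\IndCoh_*(S)\to k\on{-mod}$. We let $f^!$ be dual to $f_*$, and $\Upsilon_S:\QCoh(S)\to\IndCoh(S)$ be dual to $\Psi_S$. Over a field of characteristic zero, Serre duality identifies these with the objects used in \cite{GR1}; see \cite[Sect. 9]{Ga}. In general they are the pro-coherent sheaves of \cite[Appendix B]{BMN}.

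\sssec{}\label{sss:bounded}
Suppose that $S$ is eventually coconnective, so that $\CO_S\in\Coh(S)$. Then $\omega_S:=\Upsilon_S(\CO_S)$ is the functor corepresented by $\CO_S$. It is compact, with endomorphism algebra $\Gamma(S,\CO_S)$.

Moreover, $\Psi_S$ has a fully faithful left adjoint. So the essential image of $\Upsilon_S$ consists of the functors that vanish on $\CK(S)$.

\sssec{}\label{sss:ext}
Call an affine DG scheme \emph{finitely presented} if its algebra of functions is a compact object. Define $\IndCoh^c$ on affine DG schemes by left Kan extension from the finitely presented ones. It takes cofiltered limits to colimits.

Define $\IndCoh^!$ on $n$-coconnective affine DG schemes by left Kan extension from those of finite type. The value does not depend on $n$, and cofiltered limits of $n$-coconnective schemes go to colimits.

Extend both functors to prestacks by right Kan extension, in the second case from eventually coconnective affine DG schemes. Both then take colimits of prestacks to limits. Since $\QCoh$ takes cofiltered limits of affine DG schemes to colimits, both receive a natural transformation $\Upsilon$ from $\QCoh$.

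\ssec{Fully faithfulness}

\sssec{}
Pullback functors need not preserve compactness, so we will need the following.

\begin{lem}\label{l:compact}
Let $\bC=\colim\bC_\alpha$ be a filtered colimit of DG categories. Let $c_\alpha\in\bC_\alpha$ be a compatible family of compact objects, with image $c\in\bC$. Then $c$ is compact, and $\CMaps(c,c)\simeq\colim\CMaps(c_\alpha,c_\alpha)$.
\end{lem}

\begin{proof}
Choose a regular cardinal $\kappa$ such that the $\bC_\alpha$ are $\kappa$-compactly generated and the transition functors preserve $\kappa$-compact objects. Put $\bE_\alpha=\Ind(\bC_\alpha^\kappa)$. The colimit functor $\bE_\alpha\to\bC_\alpha$ is a localization; let $\bN_\alpha$ be its kernel. Since $c_\alpha$ is compact in $\bC_\alpha$, it is left orthogonal to $\bN_\alpha$ when regarded as an object of $\bE_\alpha$.

The transition functors between the $\bE_\alpha$ preserve compact objects and the subcategories $\bN_\alpha$. Hence the image of the $c_\alpha$ in $\bE=\colim\bE_\alpha$ is compact, and maps from it to objects coming from some $\bE_\alpha$ are given by the colimit formula. In particular, it is left orthogonal to the localizing subcategory $\bN$ generated by the $\bN_\alpha$. The functor that it corepresents therefore descends to $\bE/\bN=\bC$, where it is corepresented by $c$.
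\end{proof}

\begin{cor}\label{c:ff}
Let $S=\lim S_\alpha$ be a cofiltered limit of eventually coconnective affine DG schemes almost of finite type. Then $\Upsilon:\QCoh(S)\to\colim\IndCoh(S_\alpha)$ is fully faithful.
\end{cor}

\begin{proof}
Apply the lemma to the $\omega_{S_\alpha}$. It shows that $\Upsilon$ takes the compact generator $\CO_S$ to a compact object with the same endomorphisms.
\end{proof}

\ssec{Raising the exponents}

\sssec{}
The next statement is the main input. In characteristic zero it can also be deduced from the functoriality of singular support \cite{AG}.

\begin{prop}\label{p:key}
In the setting of Sect.~\ref{sss:Koszul}, let $I$ and $J$ be finite, and let $\iota:Y_f\to Y_{f+1}$ be the transition map. Then $\iota^!$ takes values in the essential image of $\Upsilon_{Y_f}$.
\end{prop}

\begin{proof}
By Sect.~\ref{sss:bounded}, we must show that $\iota_*(\CG)=0$ for $\CG\in\CK(Y_f)$. The residue fields $k(x)$ of $P$ generate $P\on{-mod}$ as a localizing subcategory \cite[Theorem 2.8]{Ne}. So it suffices to show that $\iota_*(k(x)\otimes_P\CG)=0$ for every $x\in\Spec(P)$.

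Let $u:Y_{f,x}\to Y_f$ be the derived fiber over $x$. As $P$ is regular, $u$ has finite Tor-dimension. Hence $u^*$ is defined on $\IndCoh_*$ and commutes with $\Psi$. We also have $u_*u^*\simeq k(x)\otimes_P-$, because on coherent objects both sides are bounded below and can be compared in $\QCoh$. Since $u^*(\CG)\in\CK(Y_{f,x})$, it is enough to show that direct image along
$$\iota_x:Y_{f,x}\to Y_{f+1,x}$$
kills $\CK(Y_{f,x})$.

If some $F_j(x)\neq0$, both fibers are empty. Otherwise, both algebras of functions are free over $k(x)$ on generators $\eta_j$ of degree $-1$, and $\iota_x$ sends $\eta_j$ to $F_j(x)\eta_j=0$. So $\iota_x$ factors through $\Spec(k(x))$. Direct images preserve the subcategories $\CK$, and $\CK(\Spec(k(x)))=0$.
\end{proof}

\ssec{Proof of Theorem A}

\sssec{Proof of point (a)}
By Lemma~\ref{l:reduction}, it suffices to prove that $\Upsilon$ is an equivalence on $Y=(\BA^I)^\wedge_X$. By Lemma~\ref{l:Koszul}, this is the functor
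$$\lim_f\QCoh(Y_f)\to\lim_f\IndCoh^c(Y_f).$$

Write $Y_f=\lim_\alpha Y_{f,\alpha}$, where $\alpha$ consists of finitely many of the equations and a finite set of variables containing those that occur in them. Each $Y_{f,\alpha}$ is finitely presented and eventually coconnective. By Corollary~\ref{c:ff}, each $\Upsilon_{Y_f}$ is fully faithful. It remains to show that every component $\CF_f$ of an object of the right-hand side lies in the image of $\Upsilon_{Y_f}$.

The object $\CF_f$ is the pullback of $\CF_{f+1}$. The category $\IndCoh^c(Y_{f+1})$ is generated under colimits by objects coming from the $Y_{f+1,\alpha}$. By Proposition~\ref{p:key}, their pullbacks to $Y_f$ lie in the image of $\Upsilon_{Y_f}$. This image is closed under colimits. \qed

\sssec{Proof of point (b)}
The prestack $\CY_\dr$ is classical by Lemma~\ref{l:reduction} and Corollary~\ref{c:classical}. The same two statements reduce the second assertion to the functor
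$$\lim_f\QCoh(\cl Y_f)\to\lim_f\IndCoh^!(\cl Y_f).$$
Here $\IndCoh^!(\cl Y_f)=\colim_n\IndCoh(\cl Y_{f,n})$, so the functor is termwise fully faithful by Corollary~\ref{c:ff}.

Apply Proposition~\ref{p:classical} to $f+1$. For the resulting $g$, the closed embedding $\cl Y_{f,n}\to\cl Y_{g,n}$ factors as
$$\cl Y_{f,n}\to Y_{f,n}\to Y_{f+1,n}\to\cl Y_{g,n}$$
for every $n$. By Proposition~\ref{p:key}, pullback from $\cl Y_g$ to $\cl Y_f$ lands in the image of $\Upsilon$. We conclude as in point (a). \qed

\section{Relation to D-modules}

From now on $k$ is a field of characteristic zero. We prove Theorem B first for schemes pro-\'etale over an affine space, and then pass to closed subschemes and retracts. Pullback of crystals is denoted by $f^*$.

\ssec{Left completions}

\sssec{}
The left completion of a DG category with an accessible t-structure is $\wh\bC=\lim_m\bC^{\geq -m}$. Since $\bC^{\geq-m}$ is the localization of $\bC$ that kills $\bC^{<-m}$, this construction is functorial for continuous \emph{right} t-exact functors.

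Say that two t-structures are at distance $\leq c$ if connective objects for either one lie in degrees $\leq c$ for the other. The two towers are then interleaved, so the left completions agree.

\sssec{}\label{sss:Phi}
In the \emph{left} t-structure on $\Crys(X)$, an object is connective if its pullback to every affine $S\to X_\dr$ is connective \cite[Sect. 4.1]{GR1}. The left t-structure on $\Dmod(X)$ is generated by the pullbacks of connective crystals on schemes of finite type. We form $\wh\Dmod(X)$ with respect to it.

For each $S\to X_\dr$, the functor $\Dmod(X)\to\QCoh(S)$ is right t-exact and its target is left-complete. So these functors extend to $\wh\Dmod(X)$. Together they define $\wh\Phi_X$, naturally in $X$. When $\Crys(X)$ is left-complete, $\wh\Phi_X$ is the functor induced by $\Phi_X$ on left completions.

\sssec{}\label{sss:colim}
We recall some standard facts; compare \cite{Ra1}. Let $\bC=\colim\bC_\alpha$ be a filtered colimit along functors $p^*_{\beta\alpha}$ with continuous right adjoints $p_{\beta\alpha,R}$. Then $\bC$ is also the limit along these right adjoints. The insertions $\pi_\alpha^*$ have continuous right adjoints $\pi_{\alpha,R}$, and
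\begin{equation}\label{e:colim}
N\simeq\colim_\alpha\pi_\alpha^*\pi_{\alpha,R}(N),\qquad
\pi_{\alpha,R}\,\pi_\beta^*\simeq\colim_\gamma p_{\gamma\alpha,R}\,p_{\gamma\beta}^*.
\end{equation}

Suppose that the $\bC_\alpha$ have t-structures compatible with filtered colimits, and that the $p^*_{\beta\alpha}$ are t-exact. Then $\bC$ has such a t-structure, in which $N$ is coconnective if and only if all $\pi_{\alpha,R}(N)$ are. By \eqref{e:colim}, the $\pi^*_\alpha$ are t-exact.

All this applies to crystals and smooth maps $p$. In relative dimension $e$ one has $p_R=p_{\dr,*}[-2e]$.

\ssec{Two computations}

\sssec{}
Let $W$ be affine and \'etale over $\BA^r$. Let $\cD_W=\ind^l_W(\CO_W)$ be the free D-module of rank one, a compact generator of $\Crys(W)$.

\begin{lem}\label{l:bc}
For a prestack $\pi:\CZ\to W_\dr$ and $M\in\QCoh(\CZ)$, there is an isomorphism, natural in $(\CZ,M)$,
$$\CMaps(\pi^*\cD_W,M)\simeq\Gamma(\CZ\underset{W_\dr}\times W,M).$$
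\end{lem}

\begin{proof}
Let $q:\CZ\times_{W_\dr}W\to\CZ$ be the projection. For $\CZ=S$ affine, $q$ is isomorphic to $S\times\hG^r\to S$, and
$$\QCoh(S\times\hG^r)\simeq\QCoh(S)\otimes\QCoh(\hG^r).$$
Identify $\QCoh(\hG^r)$ with sheaves on $\BA^r$ supported at $0$. By local duality, pullback $\Vect\to\QCoh(\hG^r)$ has a left adjoint, namely global sections shifted by $r$.

Hence $q^*$ has a left adjoint $q_\sharp$ that commutes with base change between affine schemes. Passing to limits, the same holds for all prestacks. For $\CZ=W_\dr$ we have $q_\sharp=\ind^l_W$. So in general $\pi^*\cD_W\simeq q_\sharp(\CO)$.
\end{proof}

\sssec{}
For a set $I$ consider the group $H=\hG^I$. By Lemma~\ref{l:Koszul}, $H=\colim_fH_f$, where $H_f=\Spec(k[\epsilon_i]/(\epsilon_i^{f(i)}))$. Let $V$ be a vector space with a linear action of $H$. Its cochains form a cosimplicial pro-vector space $C^p=\{\CO(H_f^p)\otimes V\}_f$. Put
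$$C(H,V):=\on{Tot}\,\lim_f\,\CO(H_f^\bullet)\otimes V,$$
where the limit is derived. Let $\Lambda^\bullet(I)$ be the exterior algebra on symbols $d\epsilon_i$, $i\in I$. The individual terms of the totalization may involve higher derived limits. We claim that these do not contribute.

\begin{lem}\label{l:Poincare}
The cohomology of $C(H,V)$ is that of the Chevalley--Eilenberg complex $\Lambda^\bullet(I)\otimes V$. The isomorphism is natural in $V$, and with respect to coordinate projections between the groups.
\end{lem}

\begin{proof}
We use the usual \v{C}ech--de Rham double complex (cf. \cite{BdJ}), formed in the abelian category of pro-vector spaces:
$$C^{p,q}=\{\CO(H_f^p)\otimes\Omega^q(H_f)\otimes V\}_f.$$
In the direction $p$ this is the cochain complex of $H$, acting on forms by translation and on $V$ as given. In the direction $q$ the differential is the de Rham differential of $\Omega^\bullet(H_f)$.

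The complex $\Omega^\bullet(H_f)$ is the tensor product of the complexes
$$k[\epsilon_i]/\epsilon_i^{f(i)}\to (k[\epsilon_i]/\epsilon_i^{f(i)-1})\,d\epsilon_i,$$
so it is a resolution of $k$. Thus $C^{p,\bullet}$ is a resolution of $C^p$.

On the other hand, $\{\Omega^q(H_f)\}\simeq\{\CO(H_f)\otimes\Lambda^q(I)\}$ as pro-objects. So $C^{\bullet,q}$ is the cochain complex of a coinduced representation. The standard contracting homotopy is given by maps between powers of $H$ and by the action, hence by maps of pro-objects. It shows that $C^{\bullet,q}$ is a resolution of the constant pro-object $\Lambda^q(I)\otimes V$ of invariant forms.

Therefore the cohomology objects of $C^\bullet$ are constant, and are those of $\Lambda^\bullet(I)\otimes V$. Finally, $\lim:\on{Pro}(\Vect)\to\Vect$ is left t-exact and commutes with partial totalizations. A sufficiently long partial totalization computes any given cohomology group, and the lemma follows.
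\end{proof}

\ssec{Schemes pro-\'etale over an affine space}

\sssec{}
Let $I$ be any set, and let $Z$ be the spectrum of an ind-\'etale algebra over $k[x_i,\,i\in I]$. Write $Z=\lim Z_\alpha$, where $Z_\alpha$ is affine and \'etale over $\BA^{I_\alpha}$ for a finite subset $I_\alpha\subset I$. The transition maps lie over coordinate projections. They are smooth, so Sect.~\ref{sss:colim} applies to the left t-structures.

\begin{prop}\label{p:etale}\hfill

\smallskip
\noindent{\em(a)} The forgetful functor $\Crys(Z)\to\QCoh(Z)$ is conservative and t-exact, and $\Crys(Z)$ is left-complete.

\smallskip
\noindent{\em(b)} The functor $\Phi_Z$ is t-exact, and induces an equivalence $\Dmod(Z)^+\simeq\Crys(Z)^+$.
\end{prop}

\sssec{Proof of point (a)}
Put $G=\hG^I$. We have $\BA^I_\dr=\BA^I/G$ and $Z=Z_\dr\times_{\BA^I_\dr}\BA^I$. Hence $G$ acts on $Z$, and $Z_\dr=|G^\bullet\times Z|$.

Let $\CT$ be the category whose objects are the schemes $G_f^p\times Z$, indexed by $(p,f)$. Its morphisms are the simplicial operators that carry one such scheme into another. For each $p$ these schemes exhaust $G^p\times Z$, so $\colim_\CT$ of them is $Z_\dr$. Thus $\Crys(Z)$ is the full subcategory of Cartesian objects among presheaves of $\CO$-modules on $\CT$.

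Being Cartesian can be checked on the $p+1$ vertex maps $G_f^p\times Z\to Z$. Each of these is flat, being the projection composed with an automorphism. Hence a presheaf is Cartesian if and only if all its cohomology presheaves are. So $\Crys(Z)$ inherits a left-complete t-structure, for which the forgetful functor is conservative and t-exact. This is the left t-structure, because every affine $S\to Z_\dr$ lifts to $Z$. \qed

\sssec{Proof of point (b)}
The composition of $\Phi_Z\circ\pi_\alpha^*$ with the forgetful functor is t-exact, by flatness of $Z\to Z_\alpha$. By \eqref{e:colim} and point (a), $\Phi_Z$ is t-exact.

The objects $\CP_\alpha=\pi_\alpha^*\cD_{Z_\alpha}$ are compact generators of $\Dmod(Z)$. We have $Z_\dr\times_{Z_{\alpha,\dr}}Z_\alpha=Z/\hG^{I-I_\alpha}$. Let $M\in\Crys(Z)^\heartsuit$ have underlying module $V$. Lemmas~\ref{l:bc} and~\ref{l:Poincare} give
\begin{equation}\label{e:Ext}
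H^q\CMaps(\Phi_Z\CP_\alpha,M)\simeq H^q(\Lambda^\bullet(I-I_\alpha)\otimes V).
\end{equation}
In particular, the left-hand side commutes with filtered colimits in the heart. The same formula holds on each $Z_\gamma$.

We claim that for $N\in\Dmod(Z)^+$ the map
\begin{equation}\label{e:unit}
\CMaps(\CP_\alpha,N)\to\CMaps(\Phi_Z\CP_\alpha,\Phi_ZN)
\end{equation}
is an isomorphism. Both sides are left t-exact in $N$, so we may take $N$ in the heart. Then $N=\colim_\beta\pi_\beta^*H^0(\pi_{\beta,R}N)$, so we may take $N=\pi_\beta^*N_\beta$ with $N_\beta$ in the heart. Let $V_\gamma$ be the module underlying $p^*_{\gamma\beta}N_\beta$, and put $V=\colim V_\gamma$. By \eqref{e:colim} and \eqref{e:Ext}, the map \eqref{e:unit} induces on cohomology the isomorphism
$$\colim_\gamma H^q(\Lambda^\bullet(I_\gamma-I_\alpha)\otimes V_\gamma)\to H^q(\Lambda^\bullet(I-I_\alpha)\otimes V).$$

Let $\Phi^R$ be the right adjoint of $\Phi_Z$; it is left t-exact. We have shown that $N\simeq\Phi^R\Phi_ZN$ for $N\in\Dmod(Z)^+$. It remains to see that $\Phi^R$ is conservative on $\Crys(Z)^+$.

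Let $M\in\Crys(Z)^{\geq0}$ with $H^0(M)\neq0$, and choose a non-zero $v$ in the module $V$ underlying $H^0(M)$. The differential of $v$ in $\Lambda^1(I)\otimes V$ involves only finitely many $d\epsilon_i$. So $v$ is a cocycle in $\Lambda^\bullet(I-I_\alpha)\otimes V$ for large $\alpha$. By \eqref{e:Ext}, $\Phi^R(M)\neq0$. \qed

\sssec{}\label{sss:induced}
Let $X'\subset Z$ be defined by $c$ equations $F_1,\dots,F_c$. Let $\Crys(Z)_{X'}$ consist of the crystals that vanish on $Z-X'$. Restriction gives an equivalence $\Crys(Z)_{X'}\simeq\Crys(X')$. Indeed, the proof of Kashiwara's lemma in \cite[Proposition 2.5.6 and Remark 2.5.7]{GR1} uses only the equivalence $\QCoh(S)_T\simeq\QCoh(S^\wedge_T)$ of \cite[Proposition 7.1.3]{GR2}. That equivalence holds for any affine DG scheme $S$ and any closed subset $T$ with quasi-compact complement.

The subcategory $\Crys(Z)_{X'}$ is closed under truncations, and so induces a t-structure on $\Crys(X')$. This is at distance $\leq c$ from the left t-structure. To see this, let $V$ be the module underlying an object of $\Crys(Z)_{X'}$. The corresponding crystal on $X'$ is connective in the left t-structure if and only if $V|_{Z^\wedge_{X'}}$ is connective. This holds if $V$ is connective. Conversely, it implies that
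$$V\simeq\colim_m V\otimes\Kos(F_1^m,\dots,F_c^m)[-c]$$
lies in degrees $\leq c$. The same argument applies to any smooth affine scheme in place of $Z$.

\begin{prop}\label{p:closed}
For $X'\subset Z$ as above, $\wh\Phi_{X'}$ is an equivalence.
\end{prop}

\begin{proof}
We may assume that the equations define subschemes $X'_\alpha\subset Z_\alpha$ for all $\alpha$. Then
$$\Dmod(X')=\colim\Crys(Z_\alpha)_{X'_\alpha}.$$
This is the full subcategory of $\Dmod(Z)$ of objects $N$ with $N\otimes j_*\CO=0$, where $j$ is the embedding of the open complement. The induced t-structures on the terms give a t-structure on $\Dmod(X')$ for which the inclusion is t-exact. It is at distance $\leq c$ from the left t-structure.

Tensoring with $j_*\CO$ preserves objects that are bounded below, and commutes with $\Phi_Z$. So Proposition~\ref{p:etale}(b) restricts to a t-exact equivalence $\Dmod(X')^+\simeq\Crys(X')^+$ for the induced t-structures. Finally, $\Crys(Z)_{X'}$ is left-complete, since the support condition can be checked on cohomology objects.
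\end{proof}

\begin{rem}
No countability was used here. For example, Proposition~\ref{p:closed} applies to any affine scheme of finite type over any field extension of $k$, regarded as a $k$-scheme.
\end{rem}

\ssec{Proof of Theorem B(a)}

\sssec{Step 1}
Assume that $X_0$ is affine, and embed it in $\BA^r$. Extend $X\to\BA^r$ to a closed embedding $X\to\BA^I$. Let $Z$ be the henselization of $\BA^I$ along $X$, and let $X'\subset Z$ be the preimage of $X_0$. Then $(X',X)$ is a henselian pair over $X_0$, and Proposition~\ref{p:closed} applies to $X'$.

Smooth affine morphisms have the lifting property with respect to henselian pairs \cite[Tag 07M7]{St}. So the maps $X\to X_n$ extend, one after another, to compatible maps $X'\to X_n$. Hence $X$ is a retract of $X'$. By naturality, $\wh\Phi_X$ is a retract of the equivalence $\wh\Phi_{X'}$, and so it is an equivalence.

\sssec{Step 2}\label{sss:standard}
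In general, let $d_n$ be the relative dimension of $X_n$ over $X_0$, a locally constant function. Shift the right t-structure of \cite[Sect. 4.2]{GR1} on $\Crys(X_n)$ so that degree $-d_n$ becomes degree $0$. The transition functors are then t-exact. Call the resulting t-structure on $\Dmod(X)$ \emph{standard}.

It is at finite distance from the left t-structure. Indeed, cover $X_0$ by finitely many affine opens $U$, each cut out by $c$ equations in $\BA^r$. Over $U$, the scheme $X_n$ is Zariski-locally of the form $Z_n\times_{\BA^r}U$, with $Z_n$ smooth over $\BA^r$. By \cite[Propositions 4.2.5 and 4.4.2]{GR1}, the standard t-structure there is the one induced from $Z_n$, shifted by $r$. Connectivity is Zariski-local for both the standard and the left t-structure on $\Crys(X_n)$. By Sect.~\ref{sss:induced}, their distance is at most $c+r$, for all $n$.

\sssec{Step 3}
We may thus compute $\wh\Dmod(X)$ using the standard t-structure:
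$$\wh\Dmod(X)=\lim_m\lim_n\Crys(X_n)^{\geq-m},$$
where the inner limit is along the functors $p_R$. Restriction to an open subset of $X_0$ is t-exact and commutes with the $p_R$. Hence $U\mapsto\wh\Dmod(X\times_{X_0}U)$ is a Zariski sheaf on $X_0$. So is $U\mapsto\Crys(X\times_{X_0}U)$. By Step 1, $\wh\Phi$ is an equivalence for affine $U$. It is therefore an equivalence for separated $U$, and then for all $U$. \qed

\ssec{Proof of Theorem B(b)}

By point (a), $\Phi_X$ is an equivalence if and only if $\bC=\Dmod(X)$ is left-complete. We use the standard t-structure throughout.

\sssec{}
Suppose that $d_n\leq d$ for all $n$. The functors $p_{ln,R}$ are computed by relative de Rham complexes along affine maps, so they have amplitude in $[0,d]$. By \eqref{e:colim}, so do the $\pi_{n,R}$. Each $\Crys(X_n)$ is left-complete \cite[Corollary 4.5.4]{GR1}. It follows that an object of $\bigcap_a\bC^{\leq -a}$ is killed by every $\pi_{n,R}$, and so is zero.

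Now let $(N_a)$, $N_a\in\bC^{\geq-a}$, be a Postnikov tower with limit $N$. Then
$$\pi_{n,R}\on{Fib}(N\to N_a)\simeq\lim_b\pi_{n,R}\on{Fib}(N_b\to N_a).$$
The terms of this tower lie in degrees $<d-a$, and each of their truncations stabilizes. By left-completeness of $\Crys(X_n)$, the limit also lies in degrees $<d-a$. By \eqref{e:colim}, so does $\on{Fib}(N\to N_a)$. Hence $\tau^{\geq-a}N\simeq N_a$ for all $a$, and $\bC$ is left-complete.

\sssec{}
Suppose that the $d_n$ are unbounded. Consider the compact object $\CP=\pi_0^*\ind^r_{X_0}(\CO_{X_0})$. Let $y\in X_n$ be a closed point with $d_n(y)=e$. Let $\delta_y$ be the delta-module at $y$, placed in the heart of the right t-structure. Then
$$M:=\pi_n^*\delta_y[2e]\in\bC^{\leq-e}.$$

By \eqref{e:colim} and base change, $\pi_{n,R}\pi_n^*\delta_y$ is the tensor product over $k(y)$ of $\delta_y$ with the colimit of the de Rham cohomology algebras of the fibers $X_l\times_{X_n}y$. These fibers are non-empty, so $\delta_y$ is a direct summand. Hence $\pi_{0,R}M$ has $(p_{n0})_{\dr,*}\delta_y$ as a direct summand. The latter is a non-zero object of the heart supported at a closed point. Thus there is a non-zero map $\CP\to M$.

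We obtain objects $M_j\in\bC^{\leq-j}$ with non-zero maps $\CP\to M_j$, for all $j$. If $\bC$ were left-complete, $\bigoplus M_j\to\prod M_j$ would be an isomorphism, since each truncation $\tau^{\geq -m}$ of the sum involves only finitely many terms. This contradicts the compactness of $\CP$. \qed

\section{Schemes that are not placid}

In this section we compute both sides of the comparison for the schemes $X_S$, and prove Theorem C.

\ssec{D-modules on $X_S$}

\sssec{}
Let $C$ be the ring of locally constant functions on $S$, and let $\fm\subset C$ be the ideal of $s$. The letter $e$ will denote an idempotent in $\fm$. Let $t$ be the coordinate on $\BA^1$, and let $\cD$ be the Weyl algebra.

Call a complex $N$ of $\cD\otimes C$-modules \emph{local} if $eN$ is derived $t$-complete for every $e$. This is a condition on the cohomology modules of $N$.

\begin{lem}\label{l:local}
The category $\Dmod(X_S)$ identifies with that of local complexes. The object $\CP=t^*\cD$ corepresents the forgetful functor. The left t-structure is the usual one on complexes, and it is left-complete.
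\end{lem}

\begin{proof}
Write $S=\lim S_\alpha$ with $S_\alpha$ finite. Then $X_S=\lim X_{S_\alpha}$, and each $X_{S_\alpha}$ is the disjoint union of a line and finitely many points. By Kashiwara's lemma, $\Crys(X_{S_\alpha})$ is the quotient of $\Crys(\BA^1\times S_\alpha)$ by the subcategory generated by the modules $e\cD[t^{-1}]$.

Passing to the colimit, $\Dmod(X_S)$ is the quotient of $(\cD\otimes C)\on{-mod}$ by the subcategory generated by all $\cD[t^{-1}]\otimes eC$. The right orthogonal of this subcategory consists of the local complexes, and $\CP$ is the image of the free module.

The connective part of each $\Crys(X_{S_\alpha})$ is generated by the pullback of $\cD$. So $\CP$ generates $\Dmod(X_S)^{\leq0}$, and a local complex is coconnective exactly when it is so as a complex. Since locality is a condition on cohomology, the last assertion follows.
\end{proof}

\sssec{}
Let $Y$ be the formal completion of $\BA^1\times S$ along $X_S$. It classifies $C[t]$-algebras $R$ in which every $te$ is nilpotent. Since $S_\dr=S$, we have $Y=(X_S)_\dr\times_{\BA^1_\dr}\BA^1$. By Lemma~\ref{l:bc}, for local $N$ the map $\CMaps(\CP,N)\to\CMaps(\Phi\CP,\Phi N)$ is the restriction map
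\begin{equation}\label{e:res}
N\to\Gamma(Y,N|_Y).
\end{equation}
As $\CP$ is a generator, $\Phi$ is fully faithful if and only if \eqref{e:res} is an isomorphism for all local $N$.

\ssec{Proof of Theorem C(a)}

\sssec{}
Let $S=\beta\BN$, and put $Y_a=\Spec(C[t]/t^a\fm[t])$.

\begin{lem}
The map $\colim_aY_a\to Y$ is an isomorphism on eventually coconnective rings.
\end{lem}

\begin{proof}
Let $R$ be an $n$-coconnective $C[t]$-algebra, and put $R'=\lim_e eR$. The ring $C[t]/t^a\fm[t]$ is the filtered colimit of the rings $C[t]/(t^ae)$. Hence its space of $C[t]$-algebra maps to $R$ is $\Null_{R'}(t^a)$. The colimit over $a$ is contractible if $t$ is nilpotent in $H^0(R')$, and empty otherwise. We must show that $t$ is nilpotent there whenever $R$ is a point of $Y$.

Let $T_a\subset S$ be the zero set of the annihilator in $C$ of $t^a\in H^0(R)$. These closed sets decrease, and their intersection lies in $\{s\}$. If each $T_a$ contained a point $u_a\neq s$, then $u_a\to s$ by compactness. This is impossible, because convergent sequences in $\beta\BN$ are eventually constant.

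So for some $a$ we have $t^ae=0$ in $H^0(R)$ for all $e$. The Postnikov filtration gives a filtration of $R'$ with $n+1$ graded pieces, which are shifts of $\lim_e H^i(eR)$. Each is killed by $t^a$. Hence $t^{a(n+1)}=0$ in $H^0(R')$.
\end{proof}

\sssec{}
The module $L=\bigcup_e(eC)\qqart$ is local. The quotient $L/\fm[t]$ is a colimit of modules on which $t$ is invertible and some $e$ acts as the identity. So $L|_Y\simeq\fm[t]|_Y$.

The functor $R\mapsto\fm\otimes_CR$ is convergent, so its sections over $Y$ can be computed on eventually coconnective rings. By the lemma,
$$\Gamma(Y,L|_Y)\simeq\lim_a\fm[t]/t^a=\fm\qqart,$$
and \eqref{e:res} is the inclusion $L\subset\fm\qqart$.

Let $e_j$ be the characteristic function of $j\in\BN$. The series $\sum_je_jt^j$ lies in $\fm\qqart$. It does not lie in $L$, because $\BN$ is dense in $S$ and $1\notin\fm$. Thus $\Phi$ is not full. \qed

\ssec{Proof of Theorem C(b)}

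\sssec{Step 1}
Let $S=\BN\cup\{\infty\}$, so that $\fm=\bigoplus_jke_j$. Maps of $C[t]$-algebras from $C[t]/(t^{f(j)}e_j,\,j\in\BN)$ to $R$ form the space $\prod_j\Null_{e_jR}(t^{f(j)})$. As in Lemma~\ref{l:Koszul}, we obtain
$$Y\simeq\colim_f\Spec\bigl(C[t]/(t^{f(j)}e_j,\,j\in\BN)\bigr).$$

For local $N$ consider the triangle of local complexes
$$\bigoplus_je_jN\to N\to N_\infty,\qquad N_\infty=N\otimes_CC/\fm.$$
The map \eqref{e:res} is an isomorphism for $N_\infty$, since the inverse system in question is constant. By Kashiwara's lemma, $e_jN\simeq V_j\qqart$ for some $V_j\in\Vect$, and every sequence $(V_j)$ occurs. So $\Phi$ is fully faithful if and only if
\begin{equation}\label{e:A}
\bigoplus_jV_j\qqart\to\lim_f\bigoplus_jV_j[t]/t^{f(j)}
\end{equation}
is an isomorphism for all $(V_j)$.

This map is a retract of the map for the constant sequence with value $V=\bigoplus V_j$. For a constant sequence, both sides are products over the cohomological degrees of $V$. So it suffices to consider a constant sequence with $V$ in degree zero.

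The inverse system in \eqref{e:A} is then $\bA[V]$. A subset of $\BN^2$ meets every set $I_f=\{(j,a):a<f(j)\}$ in a finite set if and only if it involves only finitely many $j$. Hence \eqref{e:A} is an isomorphism on $H^0$. Therefore $\Phi$ is fully faithful if and only if $\lim^q\bA[V]=0$ for all $q>0$ and all $V$.

\sssec{Step 2}
Suppose that $\Phi$ is fully faithful. Its image is then closed under colimits and extensions. A crystal $M$ on $X_S$ fits into a triangle
$$\bigoplus_je_jM\to M\to M\otimes_CC/\fm.$$
Each $e_jM$ is a crystal on an isolated point, and so lies in the image. The last term is $t^*(i^*M)\otimes_CC/\fm$, where $i:\BA^1\to X_S$ is the line over $\infty$. It also lies in the image. Hence $\Phi$ is an equivalence.

\sssec{Step 3}
Bannister \cite[Theorem 1.2]{Ba} proves that the following holds after adding $\beth_\omega$ Cohen reals. For any sequence of towers $(G_{j,a})_a$ of abelian groups and any $q$, the map
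$$\bigoplus_j{\lim_a}^q\,G_{j,a}\to{\lim_f}^q\,\bigoplus_jG_{j,f(j)}$$
is an isomorphism. Our towers have surjective transition maps, so in this model $\lim^q\bA[V]=0$ for $q>0$.

Under the Continuum Hypothesis, $\lim^1\bA[\BZ]\neq0$ by \cite{MP}. We recall the standard argument, with rational coefficients. Put $Q_f=\BQ^{I_f}/\BQ^{\oplus I_f}$. Choose a family $(f_\xi)_{\xi<\omega_1}$ that is strictly increasing and cofinal for eventual domination. Then $\lim_fQ_f=\lim_\xi Q_{f_\xi}$.

At successor stages the transition map is surjective with non-zero kernel. At a countable limit $\lambda$, the map $Q_{f_\lambda}\to\lim_{\xi<\lambda}Q_{f_\xi}$ is surjective: along a cofinal sequence, representatives can be made compatible by successive finite changes. Hence $\lim Q_f$ has at least $2^{\aleph_1}$ elements, whereas $\lim\BQ^{I_f}=\BQ^{\BN^2}$ has $\aleph_1$ elements.

The long exact sequence now gives $\lim^1\bA[\BQ]\neq0$. Since $\bA[\BQ]$ is a direct summand of $\bA[k]$, we also have $\lim^1\bA[k]\neq0$. \qed

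\end{document}
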